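\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bias}{bias}

\title{A multilinear pointwise ergodic theorem over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

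\begin{abstract}
Let $q$ be a power of a prime $p$. Let $T^{(1)},\ldots,T^{(k)}$ be commuting, measure-preserving $\F_q[t]$-actions on a $\sigma$-finite measure space, and let $P_1,\ldots,P_k\in\F_q[t][u]$ have distinct degrees, none divisible by $p$. We prove that the multiple ergodic averages
\[
\frac1{q^n}\sum_{\deg f<n}g_1\big(T^{(1)}_{P_1(f)}x\big)\cdots g_k\big(T^{(k)}_{P_k(f)}x\big)
\]
converge almost everywhere whenever $g_i\in L^{\rho_i}$, $1<\rho_i<\infty$ and $\sum_i1/\rho_i\le1$, and that they satisfy an $r$-variational inequality for every $r>2$. The characteristic is arbitrary, and each function may be moved by several actions at once. The main ingredient is an inverse theorem with polynomial bounds for multidimensional polynomial patterns in $\F_q[t]$. It rests on a substitution that gives all the relevant monomials the same degree over $\F_p$.
\end{abstract}

\tableofcontents

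\section{Introduction}

A central problem in pointwise ergodic theory is to extend Bourgain's polynomial ergodic theorem \cite{Bou89} to products of several functions. The question was asked by Bergelson \cite[Question~9]{Ber96} and is part of the Furstenberg--Bergelson--Leibman conjecture. Bourgain \cite{Bou90} treated the iterates $T^{an},T^{bn}$, and Krause--Mirek--Tao \cite{KMT} treated $T^n,T^{P(n)}$. For any number of functions, one has the following theorem \cite{KMPWW}.

\begin{thm}[Kosz--Mirek--Peluse--Wan--Wright]\label{thm:Z}
Let $T_1,\ldots,T_k$ be commuting, invertible, measure-preserving transformations of a probability space $(X,\mu)$, and let $P_1,\ldots,P_k$ be integer polynomials with distinct degrees. If $g_1,\ldots,g_k\in L^\infty(X)$, then
\[
\frac1N\sum_{n=1}^Ng_1\big(T_1^{P_1(n)}x\big)\cdots g_k\big(T_k^{P_k(n)}x\big)
\]
converges for almost every $x\in X$.
\end{thm}

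Linear iterates of one mixing transformation are treated in the recent preprint \cite{OAI}. Over function fields, L\^e and Lott \cite{LL} proved the $L^2$ theorem for a single function. We know of no pointwise theorem for nonlinear multiple averages in general systems in that setting.

We prove such a theorem for any number of functions and in every characteristic. A measure-preserving $\F_q[t]$-action on $(X,\mu)$ is a family $(T_a)_{a\in\F_q[t]}$ of measure-preserving transformations with $T_0=\mathrm{id}$ and $T_{a+b}=T_aT_b$. The $r$-variation norm $\V^r$, which dominates the supremum, is recalled in Section~\ref{sec:var}.

\begin{thm}\label{thm:main}
Let $T^{(1)},\ldots,T^{(\ell)}$ be commuting, measure-preserving $\F_q[t]$-actions on a $\sigma$-finite measure space $(X,\mu)$. Let $P_1,\ldots,P_\ell\in\F_q[t][u]$ have distinct positive degrees, none divisible by $p$. Partition $\{1,\ldots,\ell\}$ into nonempty sets $J_1,\ldots,J_k$, and define
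\[
A_n(g_1,\ldots,g_k)(x):=\frac1{q^n}\sum_{\deg f<n}\ \prod_{i=1}^kg_i\Big(\prod_{j\in J_i}T^{(j)}_{P_j(f)}\,x\Big).
\]
Suppose that
\begin{equation}\label{adm}
1<\rho_1,\ldots,\rho_k<\infty,\qquad \frac1\rho:=\frac1{\rho_1}+\cdots+\frac1{\rho_k}\le1,
\end{equation}
and let $g_i\in L^{\rho_i}(X)$. Then the following hold.
\begin{enumerate}[label=(\arabic*)]
\item For every $r>2$,
\[
\big\|\V^r\big(A_n(g_1,\ldots,g_k):n\ge1\big)\big\|_{L^\rho(X)}\le C\prod_{i=1}^k\|g_i\|_{L^{\rho_i}(X)},
\]
where $C$ depends only on $q$, $r$, the polynomials and the exponents.
\item The same bound holds for $\sup_n|A_n(g_1,\ldots,g_k)|$.
\item The sequence $A_n(g_1,\ldots,g_k)(x)$ converges for almost every $x\in X$.
\item The sequence $A_n(g_1,\ldots,g_k)$ converges in $L^\rho(X)$.
\end{enumerate}
\end{thm}

Conclusions (2) and (3) are immediate from (1), and (4) follows by dominated convergence. When the $J_i$ are singletons, we obtain the function-field counterpart of Theorem~\ref{thm:Z}. Larger sets $J_i$ are not covered by \cite{KMPWW} over the integers. They allow us to treat polynomials of arbitrary degree, subject to a condition on their exponents. The \emph{$p$-free part} of $p^\nu r$, where $p\nmid r$, is $r$.

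\begin{cor}\label{cor:frob}
Let $T^{(1)},\ldots,T^{(\ell)}$ be as above, and let $P_{i,j}\in\F_q[t][u]$ be arbitrary. Let $\mathcal R_i$ be the set of $p$-free parts of the positive exponents occurring in $P_{i,1},\ldots,P_{i,\ell}$. If $\mathcal R_1,\ldots,\mathcal R_k$ are pairwise disjoint, then conclusions (1)--(4) hold for the averages of
\[
\prod_{i=1}^kg_i\big(T^{(1)}_{P_{i,1}(f)}\cdots T^{(\ell)}_{P_{i,\ell}(f)}x\big).
\]
\end{cor}

For $k=1$ the hypothesis is empty, so the corollary contains the maximal and convergence theorems of \cite{LL}. We can also identify the limit. Call an action $T$ \emph{totally ergodic} if $(T_{ha})_{a\in\F_q[t]}$ is ergodic for every $h\ne0$.

\begin{cor}\label{cor:limit}
In Theorem~\ref{thm:main}, suppose that $\mu(X)=1$ and that every $T^{(j)}$ is totally ergodic. Then $A_n(g_1,\ldots,g_k)\to\prod_i\int g_i\,d\mu$ almost everywhere.
\end{cor}

The condition that $p$ not divide the degrees cannot be dropped from Corollary~\ref{cor:limit}. Take $T^{(2)}$ to be a Bernoulli action and put $T^{(1)}_a=T^{(2)}_{a^p}$, $P_1=u$ and $P_2=u^p$. Then $A_n(g,\overline g)\to\int|g|^2\,d\mu$. In general, exponents that differ by a power of $p$ behave like repeated degrees. We do not treat repeated degrees or noncommuting actions, so the full function-field form of the conjecture is not settled here.

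Our argument follows the multilinear circle method of \cite{KMT,KMPWW}. Its inverse theorem uses PET induction \cite{Ber87}, the concatenation inequality of Kuca and Kravitz--Kuca--Leng \cite{Kuca,KKL}, and the degree lowering method of Peluse and Prendiville \cite{Pel,PP}. We let the frequencies depend on the base point, as Frantzikinakis--Kuca do in \cite{FK}. In characteristic $p$, differencing detects the base-$p$ digit sum of an exponent rather than its size, so the ordering by degree on which these methods rely is lost. The new idea is a substitution that equalizes the digit sums, together with a Weyl estimate for the resulting multilinear forms (Proposition~\ref{prop:weyl}). This also gives a short proof of the leading-coefficient case of the Weyl estimates in \cite{LLW,LL}. The inverse theorem itself (Theorem~\ref{thm:inverse}) may be of independent interest.

\section{Notation}

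The following conventions are used throughout.
\begin{itemize}
\item $R:=\F_q[t]$ and $V_n:=\{f\in R:\deg f<n\}$. We write $\E$ for an average. Norms on finite sets use the uniform probability measure.

\item For $\alpha=\sum_{j\le J}a_jt^j\in\F_q((1/t))$ with $a_J\neq0$, we put $\ord\alpha:=J$ and $\{\alpha\}:=\sum_{j<0}a_jt^j$, and $\ord 0:=-\infty$. Let $\T:=\{\alpha:\ord\alpha<0\}$ and $e(\alpha):=\exp(2\pi i\operatorname{Tr}_{\F_q/\F_p}(a_{-1})/p)$. Then $\E_{f\in V_n}e(\alpha f)=\1_{\ord\{\alpha\}<-n}$.

\item Let $d_j:=\deg P_j$ and $d:=\max_jd_j$. Let $b\ge0$ bound the degrees of all coefficients of the $P_j$. Put
\[
G_i(n):=\prod_{j\in J_i}V_{d_jn+b},\qquad G(n):=\prod_{i=1}^kG_i(n),\qquad \bP_i(f):=(P_j(f))_{j\in J_i}.
\]
We regard $G_i(n)$ as a subgroup of $G(n)$ and write $x=(x_1,\ldots,x_k)$ accordingly. Thus $\bP_i(V_n)\subseteq G_i(n)$. We also put $G_0(n):=\{0\}$ and $\bP_0:=0$.

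\item For $\xi\in\T^{J_i}$, let $e_\xi(x):=e(\xi\cdot x_i)$. The dual group of $G_i(m)$ is $\T^{J_i}/G_i(m)^\perp$, where
\[
G_i(m)^\perp:=\{\xi\in\T^{J_i}:\ord\xi_j<-d_jm-b\text{ for all }j\in J_i\}.
\]
This formula defines $G_i(m)^\perp$ for every integer $m$. Let $\sE^i_mg(x):=\E_{h\in G_i(m)}g(x+h)$.

\item Let $\C$ denote complex conjugation, $\Delta_hg(x):=g(x)\overline{g(x+h)}$ and $\Delta_\bh:=\Delta_{h_1}\cdots\Delta_{h_L}$. For subgroups $H_1,\ldots,H_L$ of a finite abelian group, called \emph{slots}, the box norm is given by
\[
\|g\|_{H_1,\ldots,H_L}^{2^L}:=\E_x\E_{\bh\in H_1\times\cdots\times H_L}\Delta_\bh g(x).
\]
We write $\|g\|_{U^L(H)}$ when every slot is $H$. The norm does not decrease when a slot is added or shrunk. If $L\ge2$, shrinking a slot to a subgroup of index $I$ multiplies its $2^L$th power by at most $I$.

\item We use the Gowers--Cauchy--Schwarz inequality, and the following form of it. If $|F_\nu|\le1$ and $F_\nu$ does not depend on $h_\nu$, then
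\begin{equation}\label{boxCS}
\Big|\E_\bh F(\bh)\prod_{\nu=1}^LF_\nu(\bh)\Big|^{2^L}\le\E_{\bh^0,\bh^1}\prod_{\omega\in\{0,1\}^L}\C^{|\omega|}F(\bh^\omega),\qquad \bh^\omega:=(h_\nu^{\omega_\nu})_\nu.
\end{equation}

\item For a map $Q$ between abelian groups, $\partial_hQ(z):=Q(z+h)-Q(z)$. We say that $Q$ has \emph{additive degree} at most $\kappa$ if all its $(\kappa+1)$-fold differences vanish. Then $\partial^\kappa Q(h_1,\ldots,h_\kappa):=\partial_{h_1}\cdots\partial_{h_\kappa}Q$ is independent of $z$ and additive in each variable.

\item If $T$ is a multi-additive map on a product of finite groups and $\chi$ is a character of its target, then $\bias(\chi\circ T):=\E_\bh\chi(T(\bh))$. We write $\bias T$ when $\chi=e$. The bias is the probability that $\chi\circ T(\cdot,h_2,\ldots,h_\kappa)$ is trivial. Hence it is nonnegative, and it does not decrease when the variables are restricted to subgroups.

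\item Implied constants, and the positive constants $c,C,K$, may depend on $q$, $r$, the polynomials and the Lebesgue exponents, and on $\varepsilon$ where it appears.
\end{itemize}

\section{Sketch of proof}

By transference, it suffices to study the averages
\[
M_n(g_1,\ldots,g_k)(x):=\E_{f\in V_n}\prod_{i=1}^kg_i(x+\bP_i(f))
\]
on a finite group $G(N)$. We first show that $M_n$ is small unless every $g_i$ has Fourier mass near fractions of small denominator.

Choose $B=p^a-1\ge d$. The numbers $B,2B,\ldots,dB$ all have the same digit sum $D$ in base $p$. Replacing $f$ by $f+z^B$ does not change $M_n$, and it turns every $P_j$ into a map of additive degree $D$ in $z$. The top-order forms of these maps are jointly equidistributed away from the major arcs. A single PET induction therefore controls any chosen $g_i$ by a Gowers norm along the whole group $G_i(n)$. Degree lowering then gives the inverse theorem. An Ionescu--Wainger inequality and an $L^\rho$-improving estimate convert it into a multilinear Weyl inequality.

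It remains to sum the major arc pieces over all scales. When the denominators grow, we write the pieces in terms of one fixed arithmetic operator applied to martingales. Stopping times and a Rademacher--Menshov argument then reduce the variation to the norm of that operator. When the arcs widen, a martingale difference appears and the scales can be summed directly.

\section{Reduction to the normal form}

The next argument is the reduction of \cite[Section~5]{LL}, applied to each function separately.

\begin{proof}[Proof of Corollary~\ref{cor:frob} assuming Theorem~\ref{thm:main}]
Write $P_{i,j}=\sum_ma_{i,j,m}u^m$. The constant terms may be absorbed into the $g_i$. For $r\in\mathcal R_i$, put
\[
S^{(r)}_w:=\prod_j\prod_{\nu\ge0}T^{(j)}_{a_{i,j,p^\nu r}w^{p^\nu}}\qquad(w\in R).
\]
Since $w\mapsto w^{p^\nu}$ is additive, these are commuting, measure-preserving actions. The argument of $g_i$ is $\prod_{r\in\mathcal R_i}S^{(r)}_{f^r}x$. The exponents $r$ are distinct and prime to $p$, so Theorem~\ref{thm:main} applies. If some $\mathcal R_i$ is empty, we give $g_i$ the trivial action and an unused exponent prime to $p$.
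\end{proof}

\section{The variational inequality}\label{sec:var}

For a sequence $(a_n)$ in a normed space, define
\[
\V^r(a_n):=\sup_n|a_n|+\sup_{n_0<\cdots<n_J}\Big(\sum_{j=1}^J|a_{n_j}-a_{n_{j-1}}|^r\Big)^{1/r}.
\]
This norm is nonincreasing in $r$ and is at most $3\sum_n|a_n|$. Extending a sequence on an interval by zero changes it by a bounded factor. If $2<r_0<r$ and $\A$ is a $k$-linear form of norm at most $1$, then
\begin{equation}\label{varfacts}
\V^r(a_n)\ll\V^{r_0}(a_n)^{r_0/r}\sup_n|a_n|^{1-r_0/r},\qquad
\V^r\big(\A(a^1_n,\ldots,a^k_n)\big)\ll\prod_i\V^r(a^i_n).
\end{equation}

We need three classical martingale inequalities, due to L\'epingle \cite{Lep} and Burkholder \cite{Bur}.

\begin{lem}\label{lem:mart}
Let $1<\rho<\infty$. Let $(Z_m)$ be a finite martingale with terminal value $Z$ and differences $D_m$, the initial value being counted as a difference.
\begin{enumerate}[label=(\roman*)]
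\item If $r>2$, then $\|\V^r(Z_m)\|_\rho\ll\|Z\|_\rho$.
\item If $(\epsilon_m)$ is predictable and $|\epsilon_m|\le1$, then $\|\sum_m\epsilon_mD_m\|_\rho\ll\|Z\|_\rho$.
\item If $\rho\ge2$, then $\|Z\|_\rho$ is comparable to
$\big\|\big(\sum_m\E(|D_m|^2\mid\text{past})\big)^{1/2}\big\|_\rho+\big(\sum_m\|D_m\|_\rho^\rho\big)^{1/\rho}$.
\end{enumerate}
\end{lem}

Our martingales have the form $\sE^i_mZ$, with time running in the direction of decreasing $m$.

\section{A Calder\'on transference argument}

\begin{thm}\label{thm:discrete}
Assume \eqref{adm} and let $r>2$. Uniformly in $N$, for functions on $G(N)$,
\[
\big\|\V^r(M_n(g_1,\ldots,g_k):1\le n\le N)\big\|_\rho\ll\prod_i\|g_i\|_{\rho_i}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:discrete}]
For $y\in G(N)$, let $T_y$ be the product of the transformations $T^{(j)}$ evaluated at the coordinates of $y$. Put $\Phi_{i,x}(y):=g_i(T_yx)$. For $n\le N$,
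\[
A_n(g_1,\ldots,g_k)(T_yx)=M_n(\Phi_{1,x},\ldots,\Phi_{k,x})(y).
\]
Since $T_y$ preserves $\mu$, Theorem~\ref{thm:discrete} and H\"older's inequality give
\[
\|\V^r(A_n:n\le N)\|_{L^\rho(X)}^\rho\ll\int_X\prod_i\|\Phi_{i,x}\|_{\rho_i}^\rho\,d\mu(x)\le\prod_i\|g_i\|_{L^{\rho_i}(X)}^\rho.
\]
Now let $N\to\infty$.
\end{proof}

\section{The circle method}

Let $\Theta_s$ be the set of fractions in $\T$ whose denominator has degree at most $s$, and let $\Theta^i_s:=\Theta_s^{J_i}$. This set has $q^{O(s)}$ elements for $s\ge1$. Distinct elements of $\Theta_s$ and $\Theta_{s'}$ differ by an element of order at least $-s-s'$. Hence
\begin{equation}\label{sep}
\theta\in\Theta^i_s,\quad\theta'\in\Theta^i_{s'},\quad\theta-\theta'\in G_i(m)^\perp,\quad m\ge s+s'\quad\Longrightarrow\quad\theta=\theta'.
\end{equation}
We call $\xi$, or the character $e_\xi$, \emph{$s$-major at scale $n$} if $\xi\in\Theta^i_s+G_i(n-s)^\perp$. The group $G_i(n)$ has at most $q^{O(s)}$ such characters, and every character is $s$-major if $s\ge n+b$. Define
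\[
\Pi^i_{s,m}g:=\sum_{\theta\in\Theta^i_s}e_\theta\,\sE^i_m(\overline{e_\theta}\,g).
\]
For $m\ge2s$, this is the orthogonal projection onto the frequencies in $\Theta^i_s+G_i(m)^\perp$.

Fix $a\ge2$ with $B:=p^a-1\ge d$, and put $D:=a(p-1)$ and $U:=V_{\lfloor n/B\rfloor}$. If $z\in U$, then $z^B\in V_n$. The next two propositions are proved in the appendices.

\begin{prop}[Weyl estimate]\label{prop:weyl}
For $f\in V_n$, the map $z\mapsto P_j(f+z^B)$ on $U$ has additive degree at most $D$. Let $T_{j,f}$ be its $D$th difference. Let $\xi\in\T^\ell$ and $0<\delta\le1$. Suppose that
\[
\bias\Big(\sum_j\xi_jT_{j,f}\Big)\ge\delta\ \text{ for some }f\in V_n,\qquad\text{or}\qquad\Big|\E_{f\in V_n}e\Big(\sum_j\xi_jP_j(f)\Big)\Big|\ge\delta.
\]
Then $(\xi_j)_{j\in J_i}$ is $O(\log(2/\delta))$-major at scale $n$ for every $i$.
\end{prop}

\begin{prop}[Ionescu--Wainger inequality]\label{prop:IW}
Let $1<\rho<\infty$. There is $K$ such that, for $s\ge1$, $m,m'\ge Ks$ and $\varepsilon>0$,
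\[
\Big\|\sum_{\theta\in\Theta_s}\widehat g(\theta)e(\theta y)\Big\|_{L^\rho(y\in V_{m'})}\ll q^{\varepsilon s}\|g\|_{L^\rho(V_m)},\qquad\widehat g(\theta):=\E_{x\in V_m}g(x)e(-\theta x).
\]
\end{prop}

Applying Proposition~\ref{prop:IW} in one coordinate at a time gives the same bound in several variables. In particular,
\begin{equation}\label{Pibound}
\|\Pi^i_{s,m}g\|_\rho\ll q^{\varepsilon s}\|g\|_\rho\qquad(m\ge Ks).
\end{equation}

We also need twisted averages. For a nonempty set $S\subseteq\{1,\ldots,k\}$ and characters $\chi_i$ of $G_i(n)$, $i\notin S$, put
\[
M_n^{S,\chi}\big((g_i)_{i\in S}\big)(x):=\E_{f\in V_n}\prod_{i\in S}g_i(x+\bP_i(f))\prod_{i\notin S}\chi_i(\bP_i(f)).
\]
All estimates below are uniform in $\chi$. The following theorem is proved in Sections~\ref{sec:gowers} and~\ref{sec:lower}.

\begin{thm}[Inverse theorem]\label{thm:inverse}
There is $0<c\le1$ such that, for $n\ge3s\ge3$ and $1$-bounded functions on $G(n)$,
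\[
\big\|M_n^{S,\chi}\big((g_i)_{i\in S}\big)\big\|_1\ll\min_{i\in S}\big(\|\Pi^i_{s,n-s}g_i\|_2+q^{-s}\big)^c.
\]
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:limit} assuming Theorems~\ref{thm:main} and~\ref{thm:inverse}]
By multilinearity and density, it suffices to show that $\|A_n\|_{L^1(X)}\to0$ when the functions are $1$-bounded and $\int g_i\,d\mu=0$ for some $i$. Transference and Jensen's inequality give
\[
\|A_n\|_{L^1(X)}\ll\Big(\sum_{\theta\in\Theta^i_s}\big\|\E_{y\in G_i(n-s)}\overline{e_\theta(y)}\,g_i\circ T_y\big\|_{L^2(X)}+q^{-s}\Big)^c.
\]
By the mean ergodic theorem, each average on the right converges in $L^2$ as $n\to\infty$. Its limit has mean zero and is invariant under $(T^{(j)}_{hw})_{w\in R}$ for some $h\ne0$ and every $j\in J_i$. The limit is therefore zero. Now let $s\to\infty$.
\end{proof}

To pass from bounded functions to $L^\rho$, we use an improving estimate.

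\begin{lem}\label{lem:improve}
Let $I\subseteq\{0,\ldots,k\}$ have $m\ge2$ elements, and let $G_I:=\prod_{i\in I}G_i(n)$. There is $1<\sigma<m$ such that, uniformly in $n$,
\[
\E_{x\in G_I}\E_{f\in V_n}\prod_{i\in I}|g_i(x+\bP_i(f))|\ll\prod_{i\in I}\|g_i\|_{L^\sigma(G_I)}.
\]
\end{lem}

\begin{proof}
Suppose first that every $g_i$ is the indicator of one set $E$ of density $\alpha$. We claim that the left side is $O(\alpha^{1+c})$.

Let $i_0:=\min I$, and use $y=x+\bP_{i_0}(f)$ as the base point. For $i\in I\setminus\{i_0\}$, put $H_i:=G_{i_0}(n)\times G_i(n)$. If $E'\subseteq H_i$ has density $\beta$, then Plancherel's identity and Proposition~\ref{prop:weyl} give, for every $0<\delta\le1$,
\[
\E_{y,f}\1_{E'}(y)\1_{E'}\big(y+\bP_i(f)-\bP_{i_0}(f)\big)\le\delta\beta+(2/\delta)^{O(1)}\beta^2.
\]
This is $O(\beta^{1+c})$ for a suitable $\delta$. So the points $y$ lying in a coset of some $H_i$ on which $E$ has relative density at most $\tau$ contribute $O(\tau^c\alpha)$.

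If $m=2$, take $\tau=\alpha$. If $m>2$, project the remaining points $y$ to $\prod_{i\ne i_0}G_i(n)$. Omitting any one of these $m-1$ factors gives a set of density at most $\alpha/\tau$. By the Loomis--Whitney inequality, the remaining points have density at most $(\alpha/\tau)^{(m-1)/(m-2)}$. The choice $\tau=\alpha^{1/(2m-2)}$ proves the claim.

Now choose $m-1+\frac1{1+c}<\sigma<m$ and normalize $\|g_i\|_\sigma=1$. We have $|g_i|\le\sum_{\nu\ge0}2^\nu\1_{E_{i,\nu}}$, where $E_{i,\nu}$ has density $O(2^{-\sigma\nu})$. Let $\nu^+$ and $\nu^-$ be the largest and smallest of the indices $(\nu_i)_{i\in I}$. Using the smallest set, or applying the claim to the union, we bound the corresponding term by
\[
O\Big(2^{(m-1)\nu^++\nu^-}\min\big\{2^{-\sigma\nu^+},2^{-\sigma(1+c)\nu^-}\big\}\Big).
\]
Take the geometric mean with weight $1/(\sigma(1+c))$ on the second entry. The result is $O(2^{-c'\nu^+})$ with $c'>0$, which is summable.
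\end{proof}

\begin{prop}[Multilinear Weyl inequality]\label{prop:minor}
Let $1<\rho_i<\infty$ for $i\in S$, with $1/\rho_S:=\sum_{i\in S}1/\rho_i\le1$. There are $c,K>0$ with the following property. If $s\ge1$, $Ks\le n\le N$, and $\Pi^{i_0}_{s,n-s}g_{i_0}=0$ for some $i_0\in S$, then on $G(N)$,
\[
\big\|M_n^{S,\chi}\big((g_i)_{i\in S}\big)\big\|_{\rho_S}\ll q^{-cs}\prod_{i\in S}\|g_i\|_{\rho_i}.
\]
\end{prop}

\begin{proof}
By splitting into cosets and using H\"older's inequality, we may work on $G_S=\prod_{i\in S}G_i(n)$. Theorem~\ref{thm:inverse} holds there, since functions on $G_S$ lift to $G(n)$. Put $\Pi:=\Pi^{i_0}_{s,n-s}$ and $\Lambda:=\E_xg_0(x)M_n^{S,\chi}((g_i))(x)$.

Suppose first that $\|g_i\|_P\le1$ for all $i\in S\cup\{0\}$, where $P$ is large. Let $c$ be as in Theorem~\ref{thm:inverse}, and put $H:=q^{cs/(2k+2)}$. Write $g_i=g_i'+g_i''$ with $g_i':=g_i\1_{|g_i|\le H}$. For $P$ large in terms of $c$ and $k$,
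\[
\|g_i''\|_{k+1}\le H^{1-P/(k+1)}\le q^{-s}.
\]
Since $\Pi g_{i_0}=0$, we also have $\|\Pi g_{i_0}'\|_2=\|\Pi g_{i_0}''\|_2\le q^{-s}$. Theorem~\ref{thm:inverse} and H\"older's inequality give
\[
|\Lambda|\ll H^{k+1}q^{-cs}+q^{-s}\ll q^{-cs/2}.
\]

If $\rho_S>1$, let $I:=S\cup\{0\}$ and let $\rho_0$ be the exponent dual to $\rho_S$. If $\rho_S=1$, let $I:=S$ and fix a $1$-bounded $g_0$. Replace $g_{i_0}$ by $(1-\Pi)g_{i_0}$, and regard $\Lambda$ as a form in unrestricted functions $(g_i)_{i\in I}$. By \eqref{Pibound}, its norm is
\begin{itemize}
\item $O(q^{-cs/2+\varepsilon s})$ when all exponents equal $P>|I|$;
\item $O(q^{\varepsilon s})$ when all exponents equal $\sigma<|I|$, by Lemma~\ref{lem:improve};
\item $O(q^{\varepsilon s})$ for finite exponents whose reciprocals sum to $1$, by H\"older's inequality.
\end{itemize}
Interpolating the first two bounds gives a power saving when all exponents equal $|I|$. Interpolating this with a bound of the third kind gives a power saving at $(\rho_i)_{i\in I}$.
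\end{proof}

\section{Control by Gowers norms}\label{sec:gowers}

In this section and the next, $n$ is fixed, $G:=G(n)$ and $G_i:=G_i(n)$. Let $0\le m\le k$, and let $g_0,\ldots,g_m$ be $1$-bounded functions on $G$. For each $i>m$ and $x\in G$, let $\chi_{i,x}$ be an arbitrary character of $G_i$. Define
\[
\Lambda_m:=\E_{x\in G}\E_{f\in V_n}\,g_0(x)\prod_{i=1}^mg_i(x+\bP_i(f))\prod_{i>m}\chi_{i,x}(\bP_i(f)).
\]
Given $0<\delta\le1$, we call a quantity \emph{large} if it is at least $(\delta/2)^{O(1)}$. We call a character \emph{major} if it is $O(\log(2/\delta))$-major at scale $n$. There are at most $(2/\delta)^{O(1)}$ major characters. The constants will change only a bounded number of times.

\begin{prop}\label{prop:gowers}
There is $L=O(1)$ such that, if $m\ge1$ and $|\Lambda_m|\ge\delta$, then $\|g_m\|_{U^L(G_m)}$ is large.
\end{prop}

We begin with a form of PET induction that lowers the additive degree by one and records only the top-order terms.

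\begin{lem}\label{lem:PET}
Let $\kappa,L\ge1$. There are $L'\ge1$ and $i_1,\ldots,i_{L'}\in\{1,\ldots,L\}$, depending only on $\kappa$ and $L$, with the following property. Let $Q_0,\ldots,Q_L:U\to G$ have additive degree at most $\kappa$, and let $|F_i|\le1$. Let $\psi:G\times U\to\mathbb C$ be unimodular, with each $\psi(y,\cdot)$ of degree at most $\kappa$ as a map into the circle. Then
\[
\Big|\E_{x,z}\psi(x+Q_1(z),z)\prod_{i=0}^LF_i(x+Q_i(z))\Big|^{2^{L'}}\le\E_{\bh\in U^{L'}}\E_{x,z}\prod_{\omega\in\{0,1\}^{L'}}\C^{|\omega|}F_0(x+Q_{\omega,\bh}(z)).
\]
Here $Q_{0,\bh}=0$, each $Q_{\omega,\bh}$ has additive degree at most $\kappa-1$, and
\begin{equation}\label{topforms}
\partial^{\kappa-1}Q_{\omega,\bh}=\sum_\nu\omega_\nu\,\partial^\kappa(Q_0-Q_{i_\nu})(h_\nu,\cdot).
\end{equation}
\end{lem}

\begin{proof}
A \emph{step with pivot $Q$} consists of applying Cauchy--Schwarz in $y=x+Q(z)$ and averaging over a new parameter $h\in U$. It squares the lower bound. It may be used to delete any factors whose maps differ from $Q$ by a constant. Every other factor $F(x+Q'(z))$ is replaced by its two \emph{descendants}
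\[
F(x+Q'(z))\,\overline{F\big(x+Q'(z)+\partial_h(Q'-Q)(z)\big)}.
\]
Descendants of the $i$th factor retain the $\kappa$th difference $\partial^\kappa Q_i$.

First take $\kappa$ steps with pivot $Q_1$. Each lowers the degree of $\psi$ in $z$, so $\psi$ becomes an ordinary factor with map $Q_1$.

Consider a family of $M$ factors whose maps differ pairwise by maps of degree at most $\kappa'$. We claim that the family and all its descendants can be deleted in a number of steps depending only on $\kappa'$ and $M$, with all pivots descended from the family. For $\kappa'=0$, one step suffices. Let $\kappa'\ge1$. As long as the pivots descend from the family, all its descendants differ by maps of degree at most $\kappa'$. The descendants of any one member then differ by maps of degree at most $\kappa'-1$. By induction we can delete the descendants of the first member, then those of the second, and so on. This proves the claim.

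Apply the claim to all factors not descended from $F_0$. Let $i_\nu$ be the ancestor of the $\nu$th pivot. Only the descendants of $F_0$ remain. Step $\nu$ adds to half of their maps a map of degree at most $\kappa-1$ whose top difference is $\partial^\kappa(Q_0-Q_{i_\nu})(h_\nu,\cdot)$. Translating $x$ by $-Q_0(z)$ gives \eqref{topforms}.
\end{proof}

The next lemma is the concatenation argument of \cite{Kuca,KKL}. We say that one average is \emph{controlled} by another if a fixed power of the first is at most the second, for every $1$-bounded $g$. The power may depend only on the numbers of slots.

\begin{lem}\label{lem:concat}
Let $H_1,\ldots,H_L$ and $K_1,\ldots,K_M$ be subgroups of $G$ depending on a random parameter $\alpha$. Then $\E_\alpha\|g\|^{2^{L+M}}_{H_1,\ldots,H_L,K_1,\ldots,K_M}$ is controlled by a similar average over $O_{L,M}(1)$ independent copies $\alpha_1,\alpha_2,\ldots$ of $\alpha$. The new norm has $O_{L,M}(1)$ slots, each of the form $K_\nu(\alpha_i)$ or $H_\nu(\alpha_i)+H_\nu(\alpha_j)$ with $i\ne j$.
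\end{lem}

\begin{proof}
Let $H$ be one slot and $\mathbf K$ a tuple of $M'$ further slots. Primes will denote evaluation at an independent copy $\alpha'$. We first show that
\begin{equation}\label{concat1}
\Big(\E_\alpha\|g\|_{H,\mathbf K}^{2^{M'+1}}\Big)^{2^{2M'+1}}\le\E_{\alpha,\alpha'}\|g\|_{H+H',\mathbf K,\mathbf K'}^{2^{2M'+1}}.
\end{equation}
The average on the left equals $\E_xg(x)\E_\alpha\E_{h\in H}\overline{g(x+h)}\,\mathcal D_{\alpha,h}(x)$, where
\[
\mathcal D_{\alpha,h}(x):=\E_{\mathbf k\in\mathbf K}\prod_{\omega\ne0}\C^{|\omega|}\Delta_hg(x+\omega\cdot\mathbf k).
\]
By Cauchy--Schwarz in $x$, its square is at most the average over $\alpha,\alpha',h,h'$ of
\[
\E_x\overline{g(x+h)}\,g(x+h')\,\mathcal D_{\alpha,h}(x)\overline{\mathcal D_{\alpha',h'}(x)}.
\]
If $M'=0$, this is \eqref{concat1}. Otherwise it is a Gowers inner product along $(\mathbf K,\mathbf K')$, with the function $1$ at the unused vertices. It is therefore at most $\|\Delta_{h'-h}g\|_{\mathbf K,\mathbf K'}$ in modulus, and Jensen's inequality gives \eqref{concat1}.

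We now induct on $L$, the case $L=0$ being trivial. Apply \eqref{concat1} with $H=H_L$, and fix $\alpha'$. Move the slots depending only on $\alpha'$ onto the function, by writing the norm as an average of norms of functions $\Delta_\bh g$. Apply the induction hypothesis in $\alpha$, counting $H_L(\alpha)+H_L(\alpha')$ among the slots $K_\nu$. Jensen's inequality lets us average back over $\bh$ and $\alpha'$.

The only slots not yet of the required form are $H_1(\alpha'),\ldots,H_{L-1}(\alpha')$. Fix the copies of $\alpha$ and apply the induction hypothesis in $\alpha'$, counting all other slots among the $K_\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gowers}]
Call a random multi-additive map $T:U^\kappa\to G$ \emph{spread} if it has the following two properties. Its values lie in a fixed product $G'$ of some of the $G_i$, including $G_m$. For every $0<\epsilon\le1$, all but $(2/\epsilon)^{O(1)}$ characters $\chi$ of $G'$ satisfy $\E\bias(\chi\circ T)\le\epsilon$.

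Suppose that $T_1,\ldots,T_M$ are spread, where $M=O(1)$ and $\kappa\ge2$. Let $h_1,\ldots,h_M$ be uniform in $U$, independent of each other and of the $T_\nu$. Then $T':=\sum_\nu\pm T_\nu(h_\nu,\cdot)$ is spread. Indeed, averaging first over $h_\nu$ gives
\[
\E\bias(\chi\circ T')\le\E\bias(\chi\circ T_\nu)\qquad\text{for each }\nu.
\]
Moreover, a character of the sum of the groups $G'_\nu$ is determined by its restrictions to them.

Replace $f$ by $f+z^B$ in $\Lambda_m$ and average over $z\in U$. This does not change $\Lambda_m$. For each $f$, apply Lemma~\ref{lem:PET} with $\kappa=D$ and $F_0=g_m$, attaching the phase $\prod_{i>m}\chi_{i,x}(\bP_i(f+z^B))$ to $g_0$. For $0\le i<m$, the $D$th difference of $z\mapsto(\bP_m-\bP_i)(f+z^B)$ is spread with $G'=G_m\times G_i$, by Proposition~\ref{prop:weyl}.

Apply the lemma again with $\kappa=D-1,\ldots,1$, always taking $F_0$ to be the factor with $\omega=0$. By \eqref{topforms}, the top differences remain spread at each stage. The last application shows that
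\[
\E\|g_m\|_{H_1,\ldots,H_{L}}^{2^{L}}
\]
is large, where $L=O(1)$ and each $H_\nu$ is the image of a spread homomorphism.

For a homomorphism with image $H$, the expected bias is $\mathbb P(\chi\in H^\perp)$. If $\widetilde H$ is a sum of $M$ independent copies of $H$, and $M=O(1)$ is large enough, then a dyadic decomposition gives
\[
\E[G':\widetilde H]=\sum_{\chi\in\widehat{G'}}\mathbb P(\chi\in H^\perp)^M=O(1).
\]
Apply Lemma~\ref{lem:concat}, with no slots $K_\nu$, a bounded number of times. We obtain a large average of box norms in which every slot is such a sum $\widetilde H$.

By Markov's inequality, there is a realization for which the box norm is large and every slot satisfies $[G_m:\widetilde H\cap G_m]\le(2/\delta)^{O(1)}$. Repeating a slot if necessary, assume there are at least two. Shrink each slot to $\widetilde H\cap G_m$ and then enlarge it to $G_m$. The norm remains large.
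\end{proof}

\section{Degree lowering}\label{sec:lower}

\begin{prop}\label{prop:lower}
Suppose that $|\Lambda_m|\ge\delta$.
\begin{enumerate}[label=(\alph*)]
\item There is $x$ with $g_0(x)\ne0$ such that $\chi_{i,x}$ is major for all $i>m$.
\item If $m\ge1$, there are a character $\chi$ of $G_m$ and a $1$-bounded $G_m$-invariant function $w$ such that $|\Lambda_m|$ remains large when $g_m$ is replaced by $w(x)\chi(x_m)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $m=0$, part (a) is Proposition~\ref{prop:weyl}. Let $m\ge1$, and assume (a) for $m-1$. The replacement in (b) turns $\Lambda_m$ into a form $\Lambda_{m-1}$, with $g_0$ multiplied by $w(x)\chi(x_m)$ and with $\chi_{m,x}=\chi$. So (a) for $m$ follows from (b), and it suffices to prove (b). We use the induction hypothesis in the form
\begin{equation}\label{IH}
|\Lambda_{m-1}|\ll q^{-cs}\quad\text{if $g_0(x)=0$ whenever $\chi_{m,x}$ is $s$-major.}
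\end{equation}

Define
\[
F_f(x+\bP_m(f)):=g_0(x)\prod_{1\le i<m}g_i(x+\bP_i(f))\prod_{i>m}\chi_{i,x}(\bP_i(f)),\qquad F:=\E_{f\in V_n}F_f.
\]
Then $\Lambda_m=\E\,g_mF$, so $\|F\|_2^2\ge\delta^2$. Now $\|F\|_2^2$ is the form $\Lambda_m$ with $g_m$ replaced by $\overline F$. By Proposition~\ref{prop:gowers}, $\|F\|_{U^L(G_m)}$ is large, and we may assume $L\ge2$.

Write points of $G$ as $(x',y)$ with $y\in G_m$. For a tuple $\bh$ of elements of $G_m$, the function $\Delta_\bh F_f$ has the same shape as $F_f$. Consequently, for any characters $\phi_{x'}$ of $G_m$ and any set $E$ of points $x'$,
\begin{equation}\label{isLambda}
\E_{x'}\1_E(x')\big|\E_{y,f}\Delta_\bh F_f(x',y)\phi_{x'}(y)\big|
\end{equation}
is a form $\Lambda_{m-1}$, with $\chi_{m,x}=\phi_{x'}$ and with $g_0$ supported over $E$. To see this, remove the modulus by a unimodular function of $x'$ and substitute $y=x_m+\bP_m(f)$.

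Suppose that $L\ge3$. We show that $\|F\|_{U^{L-1}(G_m)}$ is large. By the inequality $\|g\|_{U^2}^4\le\max|\widehat g|^2$ for $1$-bounded $g$, there are characters $\phi(x',\bh)$, for $\bh\in G_m^{L-2}$, such that
\[
\big|\E_y\Delta_\bh F(x',y)\,\phi(x',\bh)(y)\big|
\]
is large on a set $\Omega$ of pairs $(x',\bh)$ of large density. Remove the modulus by a factor of absolute value $\1_\Omega$. In $\Delta_\bh F$, expand only the factor $F(x',y+h_1+\cdots+h_{L-2})$ as an average over $f$. Every other factor omits some $h_\nu$. Apply \eqref{boxCS} for fixed $(x',y,f)$, then Jensen's inequality, and translate $y$. We find that
\[
\E_{\bh^0,\bh^1,x'}\prod_\omega\1_\Omega(x',\bh^\omega)\,\big|\E_{y,f}\Delta_{\bh^1-\bh^0}F_f(x',y)\,\phi'(y)\big|
\]
is large. Here $\phi':=\prod_\omega\phi(x',\bh^\omega)^{\pm1}$, with signs depending only on $\omega$.

By \eqref{IH} and \eqref{isLambda}, the triples for which $\phi'$ is not major contribute at most half of this quantity. Pigeonhole the value of $\phi'$, and then fix $\bh^1$. On a subset of $\Omega$ of large density, we obtain
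\[
\phi(x',\bh)=\phi^*(x',\bh):=\prod_{\nu=1}^{L-2}\phi_\nu(x',\bh),
\]
where $\phi_\nu$ is a character that does not depend on $h_\nu$. Therefore
\[
\E_{x',\bh}\big|\E_y\Delta_\bh F(x',y)\phi^*(x',\bh)(y)\big|^2=\E_{x'}\E_{h,y\in G_m}\E_\bh\Delta_\bh\Delta_hF(x',y)\,\overline{\phi^*(x',\bh)(h)}
\]
is large. On the right, every factor except $\Delta_hF(x',y+h_1+\cdots+h_{L-2})$ omits some $h_\nu$. By \eqref{boxCS} and Jensen's inequality, the right side is at most $\|F\|_{U^{L-1}(G_m)}^2$.

After finitely many repetitions, $\|F\|_{U^2(G_m)}$ is large. So $\E_{x'}|\E_yF(x',y)\phi_{x'}(y)|$ is large for suitable characters $\phi_{x'}$. By \eqref{IH} and \eqref{isLambda}, with the empty tuple, we may discard the $x'$ for which $\phi_{x'}$ is not major. Pigeonholing gives one character $\chi$ such that $\E_{x'}|\E_yF(x',y)\chi(y)|$ is large. This is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
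Nothing above depends on the order of the sets $J_i$. We may therefore assume that $S=\{1,\ldots,m\}$ and prove the bound for $i=1$. The left side is a form $\Lambda_m$ whose characters do not depend on $x$. Call its value $\delta$.

Apply Proposition~\ref{prop:lower}(b) to $g_m,\ldots,g_2$ in turn. We obtain a large form $\Lambda_1$ with the same $g_1$ and with constant characters. In this form, $g_1$ is acted on by the Fourier multiplier
\[
\xi\longmapsto\E_{f\in V_n}e(\xi\cdot\bP_1(f))\prod_{i>1}\chi_i(\bP_i(f)).
\]
By Proposition~\ref{prop:weyl}, the multiplier is $O(q^{-cs})$ unless $\xi$ is $s$-major. Hence $(\delta/2)^{O(1)}\ll\|\Pi^1_{s,n-s}g_1\|_2+q^{-cs}$, which proves the theorem.
\end{proof}

\section{Reduction to the major arc model}

We return to $G(N)$. For $s\ge1$ and $v\ge0$, define the major arc model
\[
C_n^{s,v}:=M_n\big(\Pi^1_{s,n-v}g_1,\ldots,\Pi^k_{s,n-v}g_k\big).
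\]
The parameter $s$ bounds the degrees of the denominators, and $v$ measures the width of the arcs.

\begin{prop}\label{prop:pieces}
Assume \eqref{adm}, let $r>2$, and normalize $\|g_i\|_{\rho_i}=1$. There are $c,C,K>0$ such that, with variations taken over $K(s+v+1)\le n\le N$,
\begin{align}
\|\V^r(C_n^{s,v})\|_\rho&\ll q^{Cs}(v+1)^{2k},\label{pieceA}\\
\|\V^r(C_n^{s,v}-C_n^{s-1,v})\|_\rho&\ll q^{-cs}(v+1)^{2k}&&(s\ge2),\label{pieceB}\\
\|\V^r(C_n^{s,v+1}-C_n^{s,v})\|_\rho&\ll q^{Cs-cv}&&(v\ge1).\label{pieceC}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:discrete} assuming Proposition~\ref{prop:pieces}]
We may take $K$ to be an integer, large enough for \eqref{Pibound} and Proposition~\ref{prop:minor}. Choose an integer $\kappa\ge1$ with $c\kappa\ge C+1$. Put $K':=K(\kappa+2)$ and $C_n^{[s]}:=C_n^{s,\kappa s}$. For $s\ge2$,
\[
C_n^{[s]}-C_n^{[s-1]}=\big(C_n^{s,\kappa s}-C_n^{s-1,\kappa s}\big)+\sum_{\kappa(s-1)\le v<\kappa s}\big(C_n^{s-1,v+1}-C_n^{s-1,v}\big).
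\]
By \eqref{pieceB} and \eqref{pieceC}, the variation of this sequence over $n\ge K's$ has $L^\rho$ norm $O(q^{-c's})$ for some $c'>0$.

For $n\ge K'$, put $s(n):=\lfloor n/K'\rfloor$ and write
\[
M_n=C_n^{[1]}+\sum_{s\ge2}\1_{n\ge K's}\big(C_n^{[s]}-C_n^{[s-1]}\big)+\big(M_n-C_n^{[s(n)]}\big).
\]
The first term is handled by \eqref{pieceA}, and the series converges in $L^\rho(\V^r)$. The last term telescopes into $k$ averages. With $s=s(n)$, each has an input $(1-\Pi^i_{s,n-\kappa s})g_i$, which is annihilated by $\Pi^i_{s,n-s}$. By Proposition~\ref{prop:minor} and \eqref{Pibound}, the last term has $L^\rho$ norm $O(q^{-c''n})$ with $c''>0$, and this is summable. The scales $n<K'$ are handled by H\"older's inequality.
\end{proof}

\section{Increasing the denominators}

In this section we prove \eqref{pieceA} and \eqref{pieceB}. Let $K\ge\max\{d,\ell,3\}$ be a large integer, and put $m_0:=Ks$. Choose $Q\in R$ of degree at least $m_0$ and divisible by every nonzero polynomial of degree at most $s$. Let $Y_i:=(R/QR)^{J_i}$.

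For $\Xi_i\subseteq\Theta^i_s$, let $\mathcal Z_i(\Xi_i)$ be the space of functions on $G(N)\times Y_i$ of the form
\[
Z(x,y)=\sum_{\theta\in\Xi_i}Z_\theta(x)e(\theta\cdot y),\qquad Z_\theta\text{ invariant under }G_i(m_0).
\]
The operators $\sE^i_m$ act on the variable $x$. Define a restriction and a lift by
\[
Z^\flat(x):=Z(x,x_i),\qquad\widetilde g(x,y):=\sum_{\theta\in\Theta^i_s}\sE^i_{m_0}(\overline{e_\theta}g)(x)\,e(\theta\cdot y).
\]
Then $\Pi^i_{s,m}g=(\sE^i_m\widetilde g)^\flat$ for $m\ge m_0$.

Identify $Y_i$ with $V_{\deg Q}^{J_i}$ and fix $x$. The operator of Proposition~\ref{prop:IW} sends $g(x+\cdot)$ on $G_i(m_0)$ to $\widetilde g(x,x_i+\cdot)$ on $Y_i$. It also sends $Z(x,x_i+\cdot)$ on $Y_i$ to $Z^\flat(x+\cdot)$ on $G_i(m_0)$. Hence
\begin{equation}\label{lift}
\|\widetilde g\|_{\rho_i}\ll q^{\varepsilon s}\|g\|_{\rho_i},\qquad\|Z^\flat\|_{\rho_i}\ll q^{\varepsilon s}\|Z\|_{\rho_i}.
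\end{equation}

The arithmetic operator is
\[
\A(Z_1,\ldots,Z_k)(x):=\E_{\zeta\in R/QR}\prod_iZ_i\big(x,x_i+\bP_i(\zeta)\big).
\]
Each exponential in the expansion of this product is periodic in $\zeta$, with a modulus of degree at most $\ell s\le m_0$. The average may therefore be taken over any translate of $V_{m_0}$. In particular,
\begin{equation}\label{AisM}
\A(Z_1,\ldots,Z_k)=M_{m_0}(Z_1^\flat,\ldots,Z_k^\flat).
\end{equation}

The next lemma combines the Rademacher--Menshov and Khintchine argument of \cite{KMT} with stopping times in the spirit of \cite{Bou89}. It needs no division into small and large scales.

\begin{lem}\label{lem:RM}
Suppose that $\|\A(Z_1,\ldots,Z_k)\|_\rho\le\lambda\prod_i\|Z_i\|_{\rho_i}$ for all $Z_i\in\mathcal Z_i(\Xi_i)$. Then, for all such $Z_i$ and all integers $a_i\ge0$,
\[
\Big\|\V^r\big(\A(\sE^1_{n-a_1}Z_1,\ldots,\sE^k_{n-a_k}Z_k)\big)\Big\|_\rho\ll(s^k\lambda+q^{-s})\prod_i\|Z_i\|_{\rho_i},
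\]
where $m_0+\max_ia_i\le n\le N$.
\end{lem}

\begin{proof}
Write $|Z(x)|:=\sup_y|Z(x,y)|$. At each point $x$, the operator $\A$ is a form of norm at most $1$ in the vectors $Z_i(x,\cdot)$. Fix $2<r_0<r$. Let $\eta:=q^{-C's}$ with $C'$ large, and let $L\ll s$ be an integer with $2^L\ge\eta^{-2r_0}$.

Fix $i$ for the moment. Put $Z_{(m)}:=\sE^i_mZ_i$ for $m_0\le m\le N$, and $Z_{(N+1)}:=0$. Let $W_i(x):=\V^{r_0}(Z_{(m)}(x,\cdot))$. Applying Lemma~\ref{lem:mart}(i) to each coefficient gives
\begin{equation}\label{Wbound}
\|W_i\|_{\rho_i}\le q^{O(s)}\|Z_i\|_{\rho_i}.
\end{equation}

Put $\tau_0:=N+1$. Let $\tau_{\nu+1}(x)$ be the largest $m\in[m_0,\tau_\nu)$ such that
\[
|Z_{(m)}-Z_{(\tau_\nu)}|>\eta\max_{m'\ge m}|Z_{(m')}|.
\]
When there is no such $m$, put $\nu^*(x):=\nu$ and set all later times equal to $m_0$. These are stopping times that do not depend on $y$. Write $z_\nu:=Z_{(\tau_\nu)}$. Let $\nu(m)$ be the largest $\nu\le\nu^*$ with $\tau_\nu\ge m$, so that $|Z_{(m)}-z_{\nu(m)}|\le\eta W_i$.

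Let $\nu_0:=\max\{0,\nu^*-2^L\}$ and $\sigma:=\max_{m\ge\tau_{\nu_0}}|Z_{(m)}|$. If $\nu_0=0$, then $\sigma=0$. Otherwise there are $2^L$ later jumps, each larger than $\eta\sigma$, so $2^{L/r_0}\eta\sigma\le W_i$. In both cases $\sigma\le\eta W_i$. Define
\[
Z^*_{(m)}:=z_{\max\{\nu(m),\nu_0\}}-z_{\nu_0}.
\]
Then $|Z_{(m)}-Z^*_{(m)}|\le2\eta W_i$ and $\V^{r_0}(Z^*_{(m)})\ll W_i$. By \eqref{varfacts}, replacing every path by its starred version changes the variation in the lemma by $O(\eta^{1-r_0/r}\prod_iW_i)$. By \eqref{Wbound}, this error is acceptable when $C'$ is large.

For a dyadic interval $I=[\nu,\nu+2^j)$, let $z_{i,I}:=z_{\nu+2^j}-z_\nu$ be the corresponding increment for the index $i$. Every value and every increment of a starred path is an increment of $(z_\nu)$ over an interval of length at most $2^L$. Such an interval is a disjoint union of dyadic intervals, at most two of each length $2^j$ with $j\le L$.

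Given an increasing sequence of scales, telescope each difference of $\A$ in its $k$ arguments. In the $i$th term of the telescoping sum, the intervals in the $i$th argument are disjoint for different consecutive pairs of scales. Minkowski's inequality therefore bounds the $\V^2$ norm of the starred sequence, pointwise, by a constant times
\[
\sum_{0\le j_1,\ldots,j_k\le L}\Big(\sum_{|I_1|=2^{j_1},\ldots,|I_k|=2^{j_k}}|\A(z_{1,I_1},\ldots,z_{k,I_k})|^2\Big)^{1/2}.
\]
By Khintchine's inequality, applied with $k$ independent families of signs, each summand has $L^\rho$ norm
\[
\ll\E_\epsilon\Big\|\A\Big(\sum_{I_1}\epsilon^1_{I_1}z_{1,I_1},\ldots,\sum_{I_k}\epsilon^k_{I_k}z_{k,I_k}\Big)\Big\|_\rho.
\]
The $i$th argument is a martingale transform of $Z_i$ and lies in $\mathcal Z_i(\Xi_i)$. By the hypothesis and Lemma~\ref{lem:mart}(ii), applied for each $y$, this expression is $O(\lambda\prod_i\|Z_i\|_{\rho_i})$. There are $O(s^k)$ summands.
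\end{proof}

\begin{proof}[Proof of \eqref{pieceA} and \eqref{pieceB}]
Let $n\ge K(s+v+1)$, so that $n\ge m_0+dv$. For $w\in V_n$ and $\zeta\in V_{m_0}$, comparing degrees gives
\[
\bP_i(w+\zeta)-\bP_i(w)\in G_i(n-v).
\]
Write $\mathsf S_hZ(x,y):=Z(x+h,y)$. Substitute $f=w+\zeta$ and average over $\zeta$. For any $Z_i\in\mathcal Z_i(\Xi_i)$, this gives
\begin{equation}\label{factor}
M_n\big((\sE^1_{n-v}Z_1)^\flat,\ldots,(\sE^k_{n-v}Z_k)^\flat\big)=\E_{w\in V_n}\A\big(\mathsf S_{\bP_1(w)}\sE^1_{n-v}Z_1,\ldots,\mathsf S_{\bP_k(w)}\sE^k_{n-v}Z_k\big).
\end{equation}
We claim that, under the hypothesis of Lemma~\ref{lem:RM}, the variation of \eqref{factor} has $L^\rho$ norm
\begin{equation}\label{factorbound}
\ll(v+1)^{2k}(s^k\lambda+q^{-s})\prod_i\|Z_i\|_{\rho_i}.
\end{equation}

Use an independent variable $w_n$ for each $n$. By convexity, we may fix the sequence $(w_n)$. Fix $i$, and write $\mathsf S_n:=\mathsf S_{\bP_i(w_n)}$ and $D_m:=\sE^i_m-\sE^i_{m+1}$. Translations commute with these operators, and $\mathsf S_n\sE^i_n=\sE^i_n$. Therefore
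\[
\mathsf S_n\sE^i_{n-v}Z_i=\sE^i_nZ_i+\sum_{a=1}^v\big(\sE^i_{n-a}-\sE^i_{n-a+1}\big)Z_i^{(a)},\qquad Z_i^{(a)}:=\sum_{n'}\mathsf S_{n'}D_{n'-a}Z_i,
\]
where $n'$ runs over the same range as $n$.

We next show that $\|Z_i^{(a)}\|_{\rho_i}\ll a\|Z_i\|_{\rho_i}$. Restrict $n'$ to one residue class modulo $a$. The functions $D_{n'-a}Z_i$ are then martingale differences for the filtration given by the corresponding $\sE^i_{n'}$, and so are their translates by $\mathsf S_{n'}$. The translation changes neither their conditional variances nor their $L^{\rho_i}$ norms. For $\rho_i\ge2$, the bound follows from parts (ii) and (iii) of Lemma~\ref{lem:mart}. The adjoint operator has the same form, so the bound holds for $\rho_i<2$ as well. Expanding \eqref{factor} now gives $(2v+1)^k$ terms covered by Lemma~\ref{lem:RM}, which proves \eqref{factorbound}.

Take $Z_i=\widetilde g_i$ and $\Xi_i=\Theta^i_s$. By \eqref{AisM}, \eqref{lift} and H\"older's inequality, we may take $\lambda\ll q^{\varepsilon s}$. This proves \eqref{pieceA}.

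For \eqref{pieceB}, telescope in the $k$ arguments. Each term has the form \eqref{factor}, with $\Xi_{i_0}=\Theta^{i_0}_s\setminus\Theta^{i_0}_{s-1}$ for some $i_0$. Each $Z_i$ is a lift of $g_i$ at level $s$ or $s-1$, formed with the same $m_0$ and $Q$, or the difference of these two lifts. Thus $\|Z_i\|_{\rho_i}\ll q^{\varepsilon s}$.

For any $Z\in\mathcal Z_{i_0}(\Xi_{i_0})$, the frequencies of $Z^\flat$ lie in $\Xi_{i_0}+G_{i_0}(m_0)^\perp$. By \eqref{sep}, none is $(s-1)$-major at scale $m_0$. Proposition~\ref{prop:minor}, \eqref{AisM} and \eqref{lift} give $\lambda\ll q^{-cs+\varepsilon s}$. Taking $\varepsilon$ small in \eqref{factorbound} proves \eqref{pieceB}.
\end{proof}

\section{Widening the arcs}

\begin{proof}[Proof of \eqref{pieceC}]
Suppose first that every $\rho_i\ge2$. Telescope $C_n^{s,v+1}-C_n^{s,v}$ in the $k$ arguments. In each term, one input is $(\Pi^{i_0}_{s,n-v-1}-\Pi^{i_0}_{s,n-v})g_{i_0}$. Split each other input as
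\[
\Pi^i_{s,n}g_i+(\Pi^i_{s,n-v'}-\Pi^i_{s,n})g_i,\qquad v'\in\{v,v+1\},
\]
and expand all the sums over $\theta$. This produces $q^{O(s)}$ terms. In each of them there is a set $S\ni i_0$ such that the inputs are
\[
F_{i,n}:=e_{\theta_i}\big(\sE^i_{n-v_i}-\sE^i_{n-v_i'}\big)(\overline{e_{\theta_i}}g_i)\quad(i\in S),\qquad e_{\theta_i}\sE^i_n(\overline{e_{\theta_i}}g_i)\quad(i\notin S),
\]
with $0\le v_i'<v_i\le v+1$.

The function $\sE^i_n(\overline{e_{\theta_i}}g_i)$ is invariant under translation by $\bP_i(f)$. So, with $\chi_i=e_{\theta_i}$, the term is at most
\[
\big|M_n^{S,\chi}\big((F_{i,n})_{i\in S}\big)\big|\prod_{i\notin S}\sup_m\sE^i_m|g_i|.
\]
The maximal functions are bounded in $L^{\rho_i}$ by Lemma~\ref{lem:mart}(i).

The frequencies of $F_{i_0,n}$ lie in $\theta_{i_0}+\big(G_{i_0}(n-v-1)^\perp\setminus G_{i_0}(n-v)^\perp\big)$. By \eqref{sep}, none is $v$-major at scale $n$. Put $1/\rho_S:=\sum_{i\in S}1/\rho_i$. Proposition~\ref{prop:minor} at level $v$, H\"older's inequality in $n$, and Lemma~\ref{lem:mart}(iii) give
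\[
\Big(\sum_n\big\|M_n^{S,\chi}\big((F_{i,n})\big)\big\|_{\rho_S}^{\rho_S}\Big)^{1/\rho_S}\ll q^{-cv}\prod_{i\in S}\Big(\sum_n\|F_{i,n}\|_{\rho_i}^{\rho_i}\Big)^{1/\rho_i}\ll q^{-cv}(v+1)^k.
\]
This proves \eqref{pieceC} with the supremum in place of $\V^r$. Combining it with \eqref{varfacts}, and with \eqref{pieceA} for some $r_0\in(2,r)$, gives \eqref{pieceC} itself after adjusting $c$ and $C$.

For general exponents, interpolate this case with \eqref{pieceA} at another tuple satisfying \eqref{adm}. If $\rho>1$, use the tuple $(2k,\ldots,2k)$ for the case already proved. If $\rho=1$, so that $k\ge2$, use $(k,\ldots,k)$. Only finitely many tuples are involved, so one value of $K$ serves for all of them.
\end{proof}

This completes the proof of Proposition~\ref{prop:pieces}.

\appendix

\section{An Ionescu--Wainger inequality}

Proposition~\ref{prop:IW} is a function-field version of the Ionescu--Wainger theorem \cite{IW} for canonical fractions, which was proved over the integers in \cite{KMPWW,KMSZ}. As in those works, we use superorthogonality and the divisor bound. In this appendix, moduli are monic. A polynomial of degree $O(s)$ has $O(q^{\varepsilon s})$ monic divisors, and $\varepsilon$ may change from line to line.

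\begin{proof}[Proof of Proposition~\ref{prop:IW}]
The adjoint operator is obtained by exchanging $m$ and $m'$. By duality and interpolation, it suffices to treat $\rho=2\nu$ with $\nu\ge2$ an integer, and $m,m'\ge2\nu s$.

For a set $\Xi$ of fractions, write $g_\Xi(y):=\sum_{\theta\in\Xi}\widehat g(\theta)e(\theta y)$. Let $g_h$ correspond to the fractions with reduced denominator $h$, and put $S^2:=\sum_{\deg h\le s}|g_h|^2$. A product of $2\nu$ functions $g_h$ or their conjugates is periodic, with a modulus of degree at most $2\nu s$. We may therefore take $m'=m$.

\emph{Step 1: $\|\sum_hg_h\|_{2\nu}\ll q^{\varepsilon s}\|S\|_{2\nu}$.} Expand the $2\nu$th power. The term indexed by $(h_1,\ldots,h_{2\nu})$ has mean zero unless every prime power dividing one $h_i$ divides at least two of them. In that case, assign each maximal prime power of $\operatorname{lcm}(h_1,\ldots,h_{2\nu})$ to a pair $\{i,j\}$ such that it divides both $h_i$ and $h_j$. This factors the least common multiple as $\prod_{i<j}c_{ij}$, and $c_i:=\prod_{j\ne i}c_{ij}$ divides $h_i$, where $c_{ji}=c_{ij}$.

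Each family $(c_{ij})$ arises from $O(q^{\varepsilon s})$ tuples. Let $\beta(c):=\max\{|g_h|:c\mid h,\ \deg h\le s\}$, with $\beta(c):=0$ if $\deg c>s$. Each variable $c_{ij}$ occurs in exactly two of the factors $\beta(c_i)$. Repeated Cauchy--Schwarz and the divisor bound give, pointwise,
\[
\sum_{(c_{ij})}\prod_i\beta(c_i)\le\prod_i\Big(\sum_{(c_{ij})_{j\ne i}}\beta(c_i)^2\Big)^{1/2}\ll q^{\varepsilon s}S^{2\nu}.
\]

\emph{Step 2: a maximal function.} Let $\sE_w$ denote averaging over residue classes modulo $w$ in $V_m$, and put $\mathcal MF:=\max_{\deg w\le\nu s}\sE_w|F|$. Since $\sE_wF=\sum_{h\mid w}F_h$, we have
\[
|\sE_wF|^2\ll q^{\varepsilon s}\sum_{\deg h\le\nu s}|F_h|^2.
\]
By Bessel's inequality, $\mathcal M$ has norm $O(q^{\varepsilon s})$ on $L^2$. It is a contraction on $L^\infty$, so it has norm $O(q^{\varepsilon s})$ on $L^\nu$.

\emph{Step 3: $\sE_wS^2\ll q^{\varepsilon s}\mathcal M(|g|^2)$ when $\deg w\le(\nu-1)s$.} Let $\mathcal Q_w$ be the group of fractions in $\T$ with denominator dividing $w$. For a coset $\Gamma$ of $\mathcal Q_w$, let $g_{h,\Gamma}$ be the part of $g_h$ with frequencies in $\Gamma$. Then
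\[
\sE_wS^2=\sum_\Gamma\sum_{\deg h\le s}|g_{h,\Gamma}|^2.
\]
If $\Gamma$ contains a fraction with denominator $h$, then every denominator in $\Gamma$ divides $hw$. So only $O(q^{\varepsilon s})$ values of $h$ occur for each $\Gamma$.

By M\"obius inversion, $g_{h,\Gamma}$ is a signed sum of the functions $g_{\Gamma\cap\mathcal Q_{h'}}$ with $h'\mid h$. Each nonempty set $\Gamma\cap\mathcal Q_{h'}$ is a coset $\Gamma'\subseteq\Theta_s$ of $\mathcal Q_{w'}$, where $w'=\gcd(w,h')$. Hence
\[
\sE_wS^2\ll q^{\varepsilon s}\sum_{w'\mid w}\sum_{\Gamma'}|g_{\Gamma'}|^2,
\]
where $\Gamma'$ runs over the cosets of $\mathcal Q_{w'}$ contained in $\Theta_s$.

Choose a representative $\theta'$ of each $\Gamma'$. Then $|g_{\Gamma'}|=|\sE_{w'}(e(-\theta'\,\cdot)g)|$. The functions $e(\theta'\,\cdot)$ are orthonormal on each residue class modulo $w'$ in $V_m$, because $m\ge\deg w'+2s$. By Bessel's inequality, the inner sum is at most $\sE_{w'}|g|^2$. This proves Step~3.

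Finally, $\prod_{i=2}^\nu|g_{h_i}|^2$ is periodic modulo $w=h_2\cdots h_\nu$. Steps 2 and 3 therefore give
\[
\E S^{2\nu}=\sum_{h_2,\ldots,h_\nu}\E\Big[(\sE_wS^2)\prod_{i=2}^\nu|g_{h_i}|^2\Big]\ll q^{\varepsilon s}\,\E\big[S^{2\nu-2}\mathcal M(|g|^2)\big]\ll q^{\varepsilon s}\|S\|_{2\nu}^{2\nu-2}\|g\|_{2\nu}^2.
\]
Thus $\|S\|_{2\nu}\ll q^{\varepsilon s}\|g\|_{2\nu}$, and Step~1 finishes the proof.
\end{proof}

\section{The Weyl estimate for multilinear forms}

We use Lovett's subadditivity theorem for analytic rank \cite{Lov}. It states that, for multilinear forms $T,T'$ of the same order on a finite-dimensional $\F_p$-vector space,
\begin{equation}\label{lovett}
\bias(T+T')\ge\bias T\cdot\bias T'.
\end{equation}
We apply it after composing with the $\F_p$-linear functional that defines $e$.

We begin with a Diophantine lemma for additive monomials.

\begin{lem}\label{lem:linear}
Let $Q$ be a power of $p$, and let $\gamma\in\F_q((1/t))$. Suppose that the $\F_q$-subspace
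\[
W:=\{h\in V_m:\ord\{\gamma h^Q\}<-M\}
\]
has codimension at most $\kappa$, where $m>2\kappa$ and $M\ge Q(\kappa+1)$. Then there is $g\ne0$ with $\deg g\le\kappa$ and
\[
\ord\{\gamma g^Q\}<-M-Q(m-2\kappa-1).
\]
\end{lem}

\begin{proof}
Choose $0\ne g\in W\cap V_{\kappa+1}$, and put $\theta:=\{\gamma g^Q\}$. We may assume $\theta\ne0$. The space $W':=\{h\in V_{m-\kappa}:gh\in W\}$ has codimension at most $\kappa$. So all but at most $\kappa$ of the integers in $[0,m-\kappa)$ are degrees of elements of $W'$.

Let $y_0:=\lceil(-M-\ord\theta)/Q\rceil\ge1$. If $y_0\le\deg h\le y_0+\kappa$, then $-M\le\ord(\theta h^Q)\le-1$, and so $h\notin W'$. This excludes $\kappa+1$ consecutive degrees. Hence $y_0+\kappa\ge m-\kappa$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
For $1\le r\le B$, we have
\[
rB=(r-1)p^a+\big(p^a-1-(r-1)\big).
\]
So $rB$ has digit sum $a(p-1)=D$ in base $p$. Thus $z^{rB}$ is a product of $D$ additive maps $z\mapsto z^{p^\nu}$, and it has additive degree at most $D$.

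Let $\mathcal E_r$ be the set of tuples $\be=(e_1,\ldots,e_D)$ of nonnegative integers with $\sum_\nu p^{e_\nu}=rB$. These are exactly the rearrangements of the base-$p$ expansion. Writing $\bh^\be:=\prod_\nu h_\nu^{p^{e_\nu}}$, we obtain
\begin{equation}\label{polarize}
\partial^D(z^{rB})=\kappa_r\sum_{\be\in\mathcal E_r}\bh^\be,
\end{equation}
where $\kappa_r$ is the product of the factorials of the digits of $rB$. In particular, $\kappa_r\ne0$ in $\F_p$.

Suppose the second hypothesis of the proposition holds. Then $|\E_{z\in U}e(\sum_j\xi_jP_j(f+z^B))|\ge\delta$ for some $f\in V_n$. The $U^D$ norm of this phase is at least $\delta$, so the first hypothesis holds with $\delta^{2^D}$ in place of $\delta$. It therefore suffices to treat the first hypothesis.

Put $\eta:=\log(2/\delta)$ and $n':=\lfloor n/B\rfloor$. We may assume that $n$ exceeds a large multiple of $\eta$, since otherwise every character is $O(\eta)$-major. Let $j$ be the index of largest degree with $\xi_j\ne0$, and put $T:=\sum_{j'}\xi_{j'}T_{j',f}$. By \eqref{polarize},
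\[
T=\sum_{r=1}^{d_j}\alpha_r\kappa_r\sum_{\be\in\mathcal E_r}\bh^\be,
\]
where $\alpha_{d_j}$ is $\xi_j$ times the leading coefficient of $P_j$.

\emph{Step 1: isolating one monomial.} Since $p\nmid d_jB$, there is $\be\in\mathcal E_{d_j}$ with $e_1=0$. Let $\be'\ne\be$ belong to $\mathcal E_r$ for some $r\le d_j$. The vector $\be'-\be$ is not constant. Indeed, a constant value would equal $e_1'\ge0$ and would give $r=p^{e_1'}d_j$, forcing $e_1'=0$.

Choose $\nu$ with $e'_\nu-e'_1\ne e_\nu-e_1$. The polynomial
\[
X_\nu^{p^{e_1'}}-X_1^{p^{e_\nu'}}\in\F_p[X_1,\ldots,X_D]
\]
vanishes at $(t^{p^{e'_1}},\ldots,t^{p^{e'_D}})$ but not at $(t^{p^{e_1}},\ldots,t^{p^{e_D}})$. Let $\Phi=\sum_{\mathbf m}c_{\mathbf m}X^{\mathbf m}$ be the product of these polynomials over all such $\be'$. Substituting $t^{m_\nu}h_\nu$ for $h_\nu$ multiplies $\bh^{\be'}$ by $\prod_\nu t^{m_\nu p^{e'_\nu}}$. Consequently,
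\[
\sum_{\mathbf m}c_{\mathbf m}T(t^{m_1}h_1,\ldots,t^{m_D}h_D)=g_0\,\xi_j\,\bh^\be,
\]
where $g_0\in R$ is nonzero and has bounded degree.

Take $h_\nu\in V_m$ with $m:=n'-\deg\Phi$. Each form on the left is a multiple of a restriction of $T$ to subgroups, so it has bias at least $\delta$. By \eqref{lovett}, the form $g_0\xi_j\bh^\be$ has bias at least $q^{-O(\eta)}$ on $V_m^D$.

\emph{Step 2: rational approximation.} Averaging over $h_1$ shows that
\[
\ord\Big\{g_0\xi_j\prod_{\nu\ge2}h_\nu^{p^{e_\nu}}\Big\}<-m
\]
for a proportion at least $q^{-O(\eta)}$ of the tuples $(h_2,\ldots,h_D)$. For a proportion $q^{-O(\eta)}$ of the tuples $(h_3,\ldots,h_D)$, the admissible $h_2$ therefore form a subspace of codimension $O(\eta)$. Apply Lemma~\ref{lem:linear}, and pigeonhole the resulting polynomial $g$, which has $q^{O(\eta)}$ possible values. This replaces $h_2$ by a fixed polynomial of degree $O(\eta)$, and it improves the bound on the order by $p^{e_2}m-O(\eta)$.

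Repeat the argument for $h_3,\ldots,h_D$. We obtain $g\ne0$ of degree $O(\eta)$ with
\[
\ord\{g\xi_j\}<-m\sum_\nu p^{e_\nu}+O(\eta)=-md_jB+O(\eta)=-d_jn+O(\eta).
\]
Hence, for some $s=O(\eta)$, we have $\xi_j=\theta+\beta$ with $\theta\in\Theta_s$ and $\ord\beta<-d_j(n-s)-b$.

\emph{Step 3: removing the leading polynomial.} Let $w\in U$ be a multiple of the denominator of $\theta$, with $\deg w<n'-d_js$. For $z\in U$, the difference
\[
P_j(f+(z+w)^B)-P_j(f+z^B)
\]
is divisible by $w$. Its degree is at most $b+(d_j-1)n+(n-n')+\deg w$, which is less than $d_j(n-s)+b$. So $e(\xi_jP_j(f+z^B))$ is unchanged when $z$ is replaced by $z+w$.

These $w$ form a subgroup of index $q^{O(\eta)}$ in $U$, and therefore $\bias(-\xi_jT_{j,f})\ge q^{-O(\eta)}$. By \eqref{lovett}, the form $T-\xi_jT_{j,f}$ has bias at least $q^{-O(\eta)}$. We may now repeat the three steps with the next largest degree. After at most $\ell$ repetitions, every $\xi_j$ has the required approximation.
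\end{proof}

\begin{thebibliography}{KMPWW}

\bibitem[Ber87]{Ber87} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem[Ber96]{Ber96} V. Bergelson, \emph{Ergodic Ramsey theory---an update}, in Ergodic Theory of $\mathbb Z^d$ Actions, London Math. Soc. Lecture Note Ser. 228, 1996, 1--61.

\bibitem[Bou89]{Bou89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989), 5--45.

\bibitem[Bou90]{Bou90} J. Bourgain, \emph{Double recurrence and almost sure convergence}, J. Reine Angew. Math. 404 (1990), 140--161.

\bibitem[Bur]{Bur} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem[FK]{FK} N. Frantzikinakis and B. Kuca, \emph{Joint ergodicity for commuting transformations and applications to polynomial sequences}, arXiv:2207.12288.

\bibitem[IW]{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. 19 (2006), 357--383.

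\bibitem[KMPWW]{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, \emph{The multilinear circle method and a question of Bergelson}, arXiv:2411.09478.

\bibitem[KMSZ]{KMSZ} D. Kosz, M. Mirek, W. S{\l}omian and J. Zhang, \emph{Remarks on the Ionescu--Wainger multiplier theorem}, arXiv:2606.12663.

\bibitem[KMT]{KMT} B. Krause, M. Mirek and T. Tao, \emph{Pointwise ergodic theorems for non-conventional bilinear polynomial averages}, Ann. of Math. 195 (2022), 997--1109.

\bibitem[KKL]{KKL} N. Kravitz, B. Kuca and J. Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.

\bibitem[Kuc]{Kuca} B. Kuca, \emph{Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control}, arXiv:2304.10793.

\bibitem[LLW]{LLW} T. H. L\^e, Y.-R. Liu and T. D. Wooley, \emph{Equidistribution of polynomial sequences in function fields, with applications}, Adv. Math. (2025).

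\bibitem[LL]{LL} T. H. L\^e and A. Lott, \emph{Bourgain's $L^2$ pointwise ergodic theorem over function fields}, arXiv:2605.28997.

\bibitem[L\'ep]{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem[Lov]{Lov} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. 2019, Paper No.~7.

\bibitem[OAI]{OAI} OpenAI, \emph{Pointwise multiple ergodic averages for mixing transformations}, preprint, 2026, github.com/openai/math.

\bibitem[Pel]{Pel} S. Peluse, \emph{Bounds for sets without polynomial progressions}, Forum Math. Pi 8 (2020), e16.

\bibitem[PP]{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024), 865--903.

\end{thebibliography}

\end{document}
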